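\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\bo}{\boldsymbol{\omega}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Dancing polygons and rolling balls]{Dancing polygons, rolling balls and a quaternion identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bor and Hern\'andez Lamoneda found a bijection between `dancing' pairs of closed polygons in the projective plane and generic closed polygonal motions of a ball rolling on a ball of three times its radius. Their proof uses the Cartan-Engel distribution, its rigid curves and the split octonions. We obtain the same bijection by vector algebra in $\R^3$. In each of the two problems, the possible successors of a vertex form an affine plane in $\R^6$, and a one-line quaternion identity shows that the two planes coincide.
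\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

The subject of this article is the correspondence, due to Bor and Hern\'andez Lamoneda \cite[Theorem 3]{BHL}, between (1) dancing pairs of polygons and (2) spherical polygons along which a rolling ball comes back to its initial state. We give a short proof of it. As in \cite{BHL}, both are compared with (3) horizontal polygons in a quadric in $\R^6$.

This section defines (1) and (2) and states the correspondence, Theorem \ref{thm:main}. Section 2 introduces (3) and states its relations with (1) and (2), and Section 3 proves them. Appendix A checks that our bijection, and our meaning of `generic', are those of \cite{BHL}.

The main simplification is in $(2)\leftrightarrow(3)$. In \cite{BHL}, the quadric and the rolling system are each given a rank 2 distribution, and both distributions are identified with a third one, built from split octonions. One identification comes from \cite{BHN}. The other, which goes back to \cite{Ag,BM,BH}, is proved with an action of $S^3\times S^3$ and the Lie algebra $\mathfrak g_2$. Edges then correspond because they are rigid curves in the sense of \cite{BrH}. One can avoid rigid curves by quoting the incidence geometry of Baez and Huerta \cite{BH}, but this still needs the split octonions, in two different presentations. Here all of this is replaced by Proposition \ref{prop:plane}, whose proof is one identity and a dimension count. The same proposition matches the non-degeneracy conditions in (1), (2) and (3), a point left implicit in \cite{BHL}.

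Several ingredients are borrowed. The quadric is from \cite{BHN} and its horizontal polygons are from \cite{BHL}. For $(1)\leftrightarrow(3)$ we keep the plan of \cite{BHL}, which is to lift each edge by extracting a cube root and then match the lifts, but a single cross-ratio computation now gives both directions. The quaternionic description of rolling along a great circle and the substitution $(\vv,q)\mapsto(\vv,\vv q)$ are from \cite[Propositions 1 and 2]{BH}. For a recent octonion-free approach to a different question, the $\mathrm G_2$-symmetry of the rolling system, see \cite{Er}.

No result of these papers is used in the proofs.

\subsection{Dancing pairs of polygons}
Throughout, $n\geq3$, polygons are closed and labelled, and their indices are read mod $n$. A pair of $n$-gons in $\RP^2$ is given by the vertices $A_1,\dots,A_n$ of the first and the edges (lines) $b_1,\dots,b_n$ of the second. It is \emph{non-degenerate} if $A_i\notin b_i$ for all $i$, no three consecutive $A_i$ are collinear, and no three consecutive $b_i$ are concurrent. Write $a_i$ for the line $A_iA_{i+1}$ and $B_i$ for the point $b_i\cap b_{i+1}$.

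\begin{definition}[Dancing pairs]
A non-degenerate pair is \emph{inscribed} if $B_i\in a_i$ for all $i$. It is \emph{dancing} if, in addition, for all $i$,
\begin{equation}\label{eq:dance}
[A_i,\,B_{i-1},\,A_{i-1},\,a_{i-1}\cap b_{i+1}]+[A_i,\,B_i,\,A_{i+1},\,a_i\cap b_{i-1}]=0.
\end{equation}
\end{definition}

The brackets denote the cross-ratio, given in an affine coordinate by
\[
[x_1,x_2,x_3,x_4]=\frac{(x_1-x_3)(x_2-x_4)}{(x_1-x_4)(x_2-x_3)}.
\]
For non-zero $\A,\bb\in\R^3$, we write $[\A]$ for the point of $\RP^2$ spanned by $\A$, and $[\bb]$ for the line with equation $\bb\cdot\X=0$.

\subsection{Spherical polygons and rolling monodromy}
Identify $\R^3$ with the imaginary quaternions, so that
\begin{equation}\label{eq:quat}
\vv\ww=-\vv\cdot\ww+\vv\times\ww .
\end{equation}
Let a ball of radius 1 roll on the outside of a fixed sphere of radius 3. Its state is a pair $(\vv,q)\in S^2\times S^3$. The point of contact is $3\vv$, and the unit quaternion $q$ lifts the orientation $\X\mapsto q\X\bar q$ of the ball. Rolling without slipping or twisting means
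\begin{equation}\label{eq:roll}
4\dot\vv=\bo\times\vv,\qquad \bo\cdot\vv=0,
\end{equation}
where $\bo=2\dot q\bar q$ is the angular velocity.

Let $\Gamma$ be a closed polygon in $S^2$, with vertices $\vv_1,\dots,\vv_n$ joined by arcs of great circles. It is \emph{non-degenerate} if any three consecutive vertices are linearly independent. Start the ball at $(\vv_1,q)$ and roll it once around $\Gamma$. It passes the vertices in states $(\vv_i,q_i)$, where $q_1=q$, and ends at $(\vv_1,\mu q)$. The factor $\mu\in S^3$ is independent of $q$. It is the \emph{lifted rolling monodromy} of $\Gamma$, called \emph{trivial} if $\mu=1$.

\begin{definition}\label{def:generic}
The \emph{equivalence class} $[\Gamma]$ consists of the polygons obtained from $\Gamma$ by changing the signs of some vertices and choosing any connecting arcs. We identify it with the sequence $[\vv_1],\dots,[\vv_n]$ in $\RP^2$. The pair $([\Gamma],q)$ is \emph{generic} if $\Re(\vv_iq_i)\neq0$ for all $i$.
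\end{definition}

By Lemma \ref{lem:arc} below, $\mu$ and the $q_i$ depend only on $([\Gamma],q)$. For a given $[\Gamma]$, genericity excludes from $S^3$ at most $n$ great 2-spheres.

\subsection{The main theorem}

\begin{theorem}[main; \cite{BHL}]\label{thm:main}
Consider the generic pairs $([\Gamma],q)$, where $q\in S^3$ and $\Gamma$ is a non-degenerate closed spherical $n$-gon whose lifted rolling monodromy, for the radius ratio $3$, is trivial. The formulas
\begin{equation}\label{eq:main}
A_i=[\vv_i+\Im(\vv_iq_i)],\qquad b_i=[\vv_i-\Im(\vv_iq_i)]
\end{equation}
define a bijection from these pairs onto the non-degenerate dancing pairs of closed $n$-gons in $\RP^2$.
\end{theorem}

\begin{example}
Let $\Gamma$ have vertices $\mathbf i,\mathbf j,\mathbf k,\mathbf i,\mathbf j,\mathbf k$, the doubled octant of \cite{BHL}, and take $q=(1-\mathbf i-\mathbf j-\mathbf k)/2$. Then $q_{i+1}=-q_i$, and \eqref{eq:main} gives
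\[
A_1=[3,1,-1],\quad b_1=[1,-1,1],\qquad A_2=[-1,-1,1],\quad b_2=[1,-3,-1].
\]
The permutation $(x_1,x_2,x_3)\mapsto(x_2,x_3,x_1)$ raises all indices by 2. For $i=2$, the two cross-ratios in \eqref{eq:dance} are $4$ and $-4$.
\end{example}

\section{Horizontal polygons}

Let
\[
Q=\{z=(\A,\bb)\in\R^3\times\R^3\mid \bb\cdot\A=1\}.
\]

\begin{definition}[Horizontal polygons]
Two points $z,z'\in Q$ are \emph{adjacent} if
\[
\bb'-\bb=\A\times\A'.
\]
This relation is reflexive and symmetric. A \emph{horizontal $n$-gon} is a sequence $z_1,\dots,z_n\in Q$ with $z_i$ adjacent to $z_{i+1}$ for all $i$ mod $n$. It is \emph{non-degenerate} if no three consecutive vertices lie on an affine line of $\R^6$.
\end{definition}

We shall use a second system of affine coordinates on $\R^6$, namely
\[
\V=\A+\bb,\qquad P=2+\A-\bb .
\]
Here $\V$ ranges over $\R^3$ and $P$ over the quaternions with real part 2. Primes and subscripts on $z$ carry over to its coordinates. The proof rests on the following fact.

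\begin{prop}\label{prop:plane}
Fix $z\in Q$. For $z'\in\R^6$, each of the following conditions holds if and only if $z'$ lies in $Q$ and is adjacent to $z$:
\begin{enumerate}
\item[(a)] $\bb\cdot\A'=1$ and $\bb'=\bb+\A\times\A'$;
\item[(b)] $\bb'\cdot\A=1$ and $\A'=\A-\bb\times\bb'$;
\item[(c)] $\V P'=\V'P$.
\end{enumerate}
Moreover, three points adjacent to $z$ are collinear in $\R^6$ if and only if their $\A$-coordinates are linearly dependent. The same is true of their $\bb$-coordinates, and of their $\V$-coordinates.
\end{prop}

The last part applies to any three consecutive vertices of a horizontal polygon, since all three are adjacent to the middle one.

\subsection{First model: dancing pairs}
Put $\pi(z)=([\A],[\bb])$ for $z\in Q$. This is a point together with a line not through it, and we call $z$ a \emph{lift} of $\pi(z)$. Every non-incident point-line pair has a lift $(\A,\bb)$, and all its lifts are the points $(t\A,\bb/t)$, $t\neq0$.

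\begin{theorem}[{\cite[Theorem 4]{BHL}}]\label{thm:dance}
Applied to each vertex, $\pi$ gives a bijection from non-degenerate horizontal $n$-gons onto non-degenerate dancing pairs of $n$-gons.
\end{theorem}

This is proved in Section \ref{ss:dance}.

\subsection{Second model: rolling balls}
Since $|\V|^2-|P|^2=4(\bb\cdot\A-1)$, the equation of $Q$ is $|\V|=|P|$. As $P\ne0$, we can define
\[
\psi:Q\to\RP^2\times S^3,\qquad \psi(z)=([\V],\V^{-1}P).
\]
The equation $\psi(z)=([\vv],q)$ says that $\V$ is a multiple of $\vv$ and that $P=\V q$. The requirement $\Re P=2$ can be met exactly when $\Re(\vv q)\neq0$, and it then forces $\V=2\vv/\Re(\vv q)$. So $\psi$ is a bijection onto $\{([\vv],q)\mid\Re(\vv q)\neq0\}$, with inverse
\begin{equation}\label{eq:inverse}
\A=\frac{\vv+\Im(\vv q)}{\Re(\vv q)},\qquad \bb=\frac{\vv-\Im(\vv q)}{\Re(\vv q)}.
\end{equation}

\begin{theorem}\label{thm:roll}
The formula $z_i=\psi^{-1}([\vv_i],q_i)$ gives a bijection from the pairs $([\Gamma],q)$ of Theorem \ref{thm:main} onto non-degenerate horizontal $n$-gons.
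\end{theorem}

This is proved in Section \ref{ss:roll}.

\subsection{Putting the two together}
We have the diagram
\[
\RP^2\times(\RP^2)^*\ \xleftarrow{\quad\pi\quad}\ Q\ \xrightarrow{\quad\psi\quad}\ \RP^2\times S^3 .
\]
Compose the bijection of Theorem \ref{thm:roll} with that of Theorem \ref{thm:dance}. By \eqref{eq:inverse}, the composite is given by \eqref{eq:main}. Theorem \ref{thm:main} follows.

\section{Proofs}

\subsection{Proposition \ref{prop:plane}}
If $\bb'=\bb+\A\times\A'$, then $\bb'\cdot\A'=\bb\cdot\A'$. Thus (a) says precisely that $z'$ lies in $Q$ and is adjacent to $z$. Next, (a) implies (b), because it gives $\bb'\cdot\A=\bb\cdot\A=1$ and
\[
\bb\times\bb'=\bb\times(\A\times\A')=(\bb\cdot\A')\A-(\bb\cdot\A)\A'=\A-\A'.
\]
Together, (a) and (b) imply (c), by the identity
\begin{equation}\label{eq:identity}
\begin{split}
\tfrac12(\V P'-\V'P)={}&(\bb'\cdot\A-\bb\cdot\A')\\
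&+(\bb+\A\times\A'-\bb')+(\A-\bb\times\bb'-\A').
\end{split}
\end{equation}
To check it, expand $\V P'-\V'P$ as
\[
2(\V-\V')+(\A\A'-\A'\A)-(\bb\bb'-\bb'\bb)+(\bb\A'+\A'\bb)-(\A\bb'+\bb'\A)
\]
and apply \eqref{eq:quat} to the last four terms.

Now each of the three conditions defines an affine 2-plane in $\R^6$. For (a), it is the graph of an affine map over the plane $\{\A'\mid\bb\cdot\A'=1\}$. For (b), it is a graph over $\{\bb'\mid\bb'\cdot\A=1\}$. For (c), it is the graph $P'=\V^{-1}\V'P$ over $\{\V'\mid\Re(\V^{-1}\V'P)=2\}$. This last set is a plane because the linear form defining it is non-zero, having the value 2 at $\V'=\V$. A 2-plane contained in another is equal to it, so (a), (b) and (c) are equivalent.

We have also shown that each of $\A',\bb',\V'$ is an affine isomorphism from this common plane onto a plane in $\R^3$ that misses the origin. Three points of such a plane are collinear exactly when they are linearly dependent. \qed

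\subsection{Theorem \ref{thm:dance}}\label{ss:dance}
We use two lemmas, one for an edge and one for a vertex.

Let $(A,b)$ and $(A',b')$ be consecutive terms, in either order, of a non-degenerate inscribed pair. The line $AA'$ differs from $b$ and from $b'$, so it meets each of them only at $B=b\cap b'$. Since $B\neq A,A'$, we get $A'\notin b$ and $A\notin b'$. A lift $z=(\A,\bb)$ of $(A,b)$ therefore singles out representatives $\A',\bb'$ of $A',b'$, by
\begin{equation}\label{eq:normal}
\bb\cdot\A'=\bb'\cdot\A=1.
\end{equation}
The line $[\bb'-\bb]$ passes through $A$ and $B$, so it is the line $AA'$. Hence
\begin{equation}\label{eq:kappa}
\bb'=\bb+\kappa\,\A\times\A'
\end{equation}
for a unique number $\kappa=\kappa(z)\neq0$.

\begin{lemma}[Edges]\label{lem:edge}
A lift $z$ of $(A,b)$ is adjacent to some lift of $(A',b')$ if and only if $\kappa(z)=1$. Exactly one lift $z$ has this property.
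\end{lemma}

\begin{proof}
By Proposition \ref{prop:plane}(a) and (b), an adjacent lift must satisfy \eqref{eq:normal}, so the only candidate is $(\A',\bb')$. By (a), it lies in $Q$ and is adjacent to $z$ exactly when $\kappa=1$. Replacing $z$ by $(t\A,\bb/t)$ replaces $(\A',\bb')$ by $(t\A',\bb'/t)$, and so $\kappa$ by $\kappa/t^3$. This equals 1 for exactly one real $t$.
\end{proof}

For a lift $z=(\A,\bb)$ of $(A_i,b_i)$, let $\A_\pm,\bb_\pm,\kappa_\pm$ be the data \eqref{eq:normal}--\eqref{eq:kappa} of the two neighbors $(A_{i\pm1},b_{i\pm1})$.

\begin{lemma}[Vertices]\label{lem:vertex}
Equation \eqref{eq:dance} holds at $i$ if and only if $\kappa_+=\kappa_-$.
\end{lemma}

\begin{proof}
Parametrize the line $A_iA_{i\pm1}$ by $\X(s)=\A+s(\A_\pm-\A)$. The first three points of the cross-ratio on this line are $A_i$, the intersection with $b_i$, and $A_{i\pm1}$. They have $s=0,\infty,1$. The fourth is the intersection with $b_{i\mp1}$, where, by \eqref{eq:kappa},
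\[
0=\bb_\mp\cdot\X(s)=1-s\,\kappa_\mp\det(\A,\A_\pm,\A_\mp).
\]
Since $[0,\infty,1,s]=1/s$, the left side of \eqref{eq:dance} is $(\kappa_+-\kappa_-)\det(\A,\A_-,\A_+)$. The determinant is non-zero by non-degeneracy.
\end{proof}

Now let $(z_i)$ be a non-degenerate horizontal $n$-gon. Its image under $\pi$ is non-degenerate, by the last part of Proposition \ref{prop:plane}. It is inscribed, because $a_i=[\A_i\times\A_{i+1}]=[\bb_{i+1}-\bb_i]$ passes through $B_i$. At each $z_i$ we have $\kappa_+=\kappa_-=1$ by Lemma \ref{lem:edge}, so it is dancing by Lemma \ref{lem:vertex}.

Conversely, take a non-degenerate dancing pair, and let $z_i$ be the unique lift of $(A_i,b_i)$ with $\kappa_+=1$. By Lemma \ref{lem:edge}, no other choice can give a horizontal polygon, and $z_i$ is adjacent to some lift $z'$ of $(A_{i+1},b_{i+1})$. Adjacency is symmetric, so $\kappa_-(z')=1$. By Lemma \ref{lem:vertex}, $\kappa_+(z')=1$ too, that is, $z'=z_{i+1}$. This holds for all $i$ mod $n$, so $(z_i)$ is a horizontal $n$-gon. It is non-degenerate by the last part of Proposition \ref{prop:plane}. \qed

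\begin{remark}
Lemma \ref{lem:vertex} turns the dancing condition into an equality of areas. Work in the affine plane $\bb\cdot\X=1$, so that $b_i$ is at infinity. By \eqref{eq:kappa}, the line $b_{i\pm1}$ has equation $\det(\A,\A_\pm,\X)=-1/\kappa_\pm$. So \eqref{eq:dance} says that the triangles $A_iA_{i-1}X_-$ and $A_iA_{i+1}X_+$ have the same signed area, for any finite points $X_\pm\in b_{i\pm1}$.
\end{remark}

\subsection{Theorem \ref{thm:roll}}\label{ss:roll}

\begin{lemma}\label{lem:arc}
Rolling along any great-circle arc from $\vv$ to $\vv'$ takes the state $(\vv,q)$ to the state $(\vv',q')$ determined by
\begin{equation}\label{eq:arc}
\vv\vv'q'=\vv'\vv q .
\end{equation}
In particular, $q'$ depends neither on the arc nor on the signs of $\vv$ and $\vv'$.
\end{lemma}

\begin{proof}
Write the arc as $\vv(t)=e^{t\ww}\vv$, $0\le t\le\delta$, with $\ww$ a unit vector orthogonal to $\vv$. Then $\dot\vv(t)=\ww\times\vv(t)$, so \eqref{eq:roll} gives $\bo=4\ww$, and $q'=e^{2\delta\ww}q$. Since $e^{\delta\ww}=-\vv'\vv$, this reads $q'=(\vv'\vv)^2q$. Multiply on the left by $\vv\vv'=(\vv'\vv)^{-1}$.
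\end{proof}

Through $\psi$, sequences $z_1,\dots,z_n$ in $Q$ correspond bijectively to sequences $([\vv_i],q_i)$ with all $\Re(\vv_iq_i)\neq0$. Let $\Gamma$ be any closed spherical polygon with vertices $\vv_i$. Since $P_i=\V_iq_i$, Proposition \ref{prop:plane}(c) says that $z_i$ and $z_{i+1}$ are adjacent exactly when
\[
\V_i\V_{i+1}q_{i+1}=\V_{i+1}\V_iq_i .
\]
Each $\V_i$ is a non-zero real multiple of $\vv_i$, so this is Equation \eqref{eq:arc} for the $i$th edge of $\Gamma$. Thus $(z_i)$ is horizontal exactly when the ball, rolled around $\Gamma$ from $q_1$, passes through $q_2,\dots,q_n$ and returns to $q_1$. Such sequences are the same thing as generic pairs $([\Gamma],q_1)$ with trivial lifted monodromy. Finally, by the last part of Proposition \ref{prop:plane}, $(z_i)$ is non-degenerate exactly when any three consecutive $\V_i$ are linearly independent, that is, when $\Gamma$ is non-degenerate. \qed

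\appendix

\section{Comparison with the octonionic model}

In \cite[\S2.4]{BHL} the correspondence is defined by sending $(\A,\bb)\in Q$ and $(\vv,q)\in S^2\times S^3$ to the projective classes of the split octonions
\[
\begin{pmatrix}1&\A\\ \bb&-1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\Re(\vv q)&\vv+\Im(\vv q)\\ \vv-\Im(\vv q)&-\Re(\vv q)\end{pmatrix},
\]
written as Zorn vector matrices. A pair $([\Gamma],q)$ is called generic there if, for each state $(\vv_i,q_i)$, the second matrix is proportional to one of the first kind. This means $\Re(\vv_iq_i)\neq0$, and the resulting point of $Q$ is \eqref{eq:inverse}. So Definition \ref{def:generic} and the bijection of Theorem \ref{thm:main} agree with those of \cite{BHL}.

This model also explains the three conditions of Proposition \ref{prop:plane}. The four equations in (a) and (b) express the vanishing of the four entries of the product of the vector matrices of $z$ and $z'$. In the presentation of the split octonions as $\HH\oplus\ell\HH$, used in \cite[\S3]{Ag}, condition (c) is the vanishing of the $\ell$-component of $(\V+\ell P)(\V'+\ell P')$; for an infinitesimal form of (c), see also \cite[\S1.2]{Mu}. Identity \eqref{eq:identity} is the only relation between the two presentations that the theorem requires.

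\end{document}
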